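\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\con}{\operatorname{con}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}

\begin{document}
\title{The six-element Brandt monoid has no irredundant identity basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Perkins proved that the six-element Brandt monoid has no finite identity basis. We show that it has no irredundant basis either, whether it is regarded as a semigroup or as a monoid. We also show that the monoid variety it generates has no covers.
\end{abstract}

\section{Introduction}

An identity basis of an algebra is called \textit{irredundant} if none of its proper subsets is a basis. Every finitely based algebra has such a basis, so the notion is of interest for \textit{non-finitely based} (NFB) algebras.

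The first NFB finite semigroups were found by Perkins \cite{Perkins} in 1969. The best known of them is the Brandt monoid
\[B_2^1=\langle a,b,1\mid aba=a,\ bab=b,\ a^2=b^2=0\rangle=\{a,b,ab,ba,0,1\}.\]
M.~Sapir \cite{MS87} proved that every locally finite variety containing $B_2^1$ is NFB. The monoid variety generated by $B_2^1$ has continuum many subvarieties, and there are also continuum many finite-index-type variations of it in the following precise sense: the interval between it and the variety of the six-element monoid $A_2^1$ has that cardinality \cite{JZ}.

Finite semigroups without irredundant bases were found by Mashevitsky and by M.~Sapir \cite{MS91}; see the survey \cite{Volkov}. Lee \cite{Lee15} gave an infinite series of further examples. On the other hand, Jackson \cite{Jackson} constructed finite semigroups with infinite irredundant bases, and showed that the answer can depend on whether the identity element belongs to the signature. The identities of $B_2^1$ in the signature with inversion were studied by Kleiman \cite{Kleiman} and Ka\v dourek \cite{Kadourek}. To the best of our knowledge, it has remained open whether $B_2^1$ has an irredundant basis of semigroup identities, and whether it has one of monoid identities. We answer both questions in the negative.

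Our method comes from O.~Sapir's work on limit varieties \cite{OS}. There a set of words is called \textit{stable} with respect to a variety if no identity of the variety leads out of the set. To control a basis, one describes the words equivalent to a suitable long word, and shows that some part of this class is stable under all identities in few letters. We build such classes to order, and use them to prove that an identity can be \textit{removed} from a basis.

Three further ideas are borrowed. Words over $B_2^1$ were used to encode Boolean constraints by Seif \cite{Seif} and Kl\'\i ma \cite{Klima}. Stretching a constraint along a long chain is a standard way to prove that $B_2^1$ is NFB, in the spirit of \cite{Kleiman}. The use of recurrent words to prove local finiteness is due to M.~Sapir \cite{MS87}.

In Sect.~\ref{sec: ev} we construct a word which restricts the evaluations of given letters to a prescribed list. In Sect.~\ref{sec: mon} we show that the monoid variety generated by $B_2^1$ has no covers (Theorem~\ref{T: mon}). Consequently, any finitely many identities can be deleted from any of its bases. This argument cannot work for semigroups, because every proper semigroup variety has a cover \cite{Trahtman}. Instead, in Sect.~\ref{sec: forced} we show that every semigroup basis contains infinitely many identities of a certain shape. In Sect.~\ref{sec: red} we show that each of them, with finitely many exceptions, follows from the rest of the basis (Theorem~\ref{T: main}).

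\section{Evaluations of words in $B_2^1$}\label{sec: ev}

Words over a countably infinite alphabet are written in bold, and a \textit{subword} is a contiguous factor. The set of letters of $\mathbf u$ is $\con(\mathbf u)$. A letter is \textit{simple} in $\mathbf u$ if it occurs there exactly once. We write $\mathbf u\sim\mathbf v$ if $B_2^1$ satisfies $\mathbf u\approx\mathbf v$.

A \textit{step} by an identity $\mathbf s\approx\mathbf t$ replaces a subword $\Theta(\mathbf s)$ by $\Theta(\mathbf t)$, or conversely, where $\Theta$ is a substitution. Except in Sect.~\ref{sec: mon}, substitutions send letters to non-empty words. An identity follows from $\Sigma$ if and only if its sides are connected by steps by members of $\Sigma$.

We regard $B_2^1$ as the monoid of the following partial maps of $\{0,1\}$, composed from left to right: the identity $I$, the empty map $O$, and the four \textit{rank-one} maps $e_{ij}\colon i\mapsto j$. Here $a=e_{01}$ and $b=e_{10}$. Multiplication respects inclusion of maps, and a product equals $I$ only if all its factors do.

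The \textit{shift} is defined by $\delta(I)=0$ and $\delta(e_{ij})=j-i$. It is additive on non-zero products, and a non-zero element is idempotent if and only if its shift is $0$. Interchanging the points $0$ and $1$ gives an automorphism, which we call the \textit{mirror}.

An \textit{evaluation} assigns elements of $B_2^1$ to letters. Letters whose values are not mentioned are sent to $I$. When the evaluation $\phi$ is clear, we write $\delta(\mathbf u)$ for $\delta(\phi(\mathbf u))$.

A non-empty word $\mathbf u$ is \textit{idempotent} if $\mathbf u\sim\mathbf u^2$. Substitutions preserve this property. An idempotent word has no simple letters, as one sees by sending a simple letter to $a$.

We write $\mathbf u_0\mid\mathbf u_1\mid\dots\mid\mathbf u_m$ for a word $\mathbf u_0t_1\mathbf u_1\cdots t_m\mathbf u_m$ in which the letters $t_i$ are simple. The $t_i$ are the \textit{separators} and the $\mathbf u_i$ are the \textit{fragments}. A \textit{solution} of this word is an evaluation under which no fragment equals $O$.

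\begin{fact}\label{F: frag}
Let $\mathbf u=\mathbf u_0\mid\dots\mid\mathbf u_m$. Then $\mathbf u\sim\mathbf v$ if and only if $\mathbf v=\mathbf v_0\mid\dots\mid\mathbf v_m$ with the same separators, the two words have the same solutions, and $\phi(\mathbf u_i)=\phi(\mathbf v_i)$ for each solution $\phi$ and each $i$. In this case $\con(\mathbf u_i)=\con(\mathbf v_i)$.
\end{fact}

\begin{proof}
Sufficiency is clear. Let $\mathbf u\sim\mathbf v$. The evaluations $t_i\mapsto a$ and $(t_i,t_j)\mapsto(a,b)$ show that the separators are simple in $\mathbf v$ and appear in the same order.

Let $\phi$ be a solution of $\mathbf u$, and choose an arrow $c_i\mapsto c_i'$ of each $\phi(\mathbf u_i)$. Send $t_i$ to $e_{c'_{i-1}c_i}$. Then $\mathbf u$, and hence $\mathbf v$, maps $c_0$ to $c_m'$. So $\phi(\mathbf v_i)$ maps $c_i$ to $c_i'$. Thus $\phi(\mathbf u_i)\subseteq\phi(\mathbf v_i)$, and equality follows by symmetry. For the last statement, send one letter to $e_{00}$.
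\end{proof}

Let $\Gamma$ be a finite directed graph without loops in which the edges are distinct letters and every vertex has an outgoing edge. A \textit{colouring} is a map $\chi$ from the vertices to $\{0,1\}$. It defines an evaluation $\phi_\chi$, which sends an edge $S\to T$ to the element of $\{I,a,b\}$ with shift $\chi(T)-\chi(S)$.

A set of colourings is \textit{separating} if, for every edge $S\to T$ and every vertex $R\ne S$, it contains some $\chi$ with $\chi(S)\ne\chi(T)=\chi(R)$. The set of all non-constant colourings is separating.

\begin{fact}\label{F: walk}
If $\phi_\chi(\mathbf v)$ maps $\chi(P)$ to $\chi(P')$ for every $\chi$ in a separating set, then the edges occurring in $\mathbf v$ form a walk from $P$ to $P'$.
\end{fact}

\begin{proof}
Suppose that a prefix of $\mathbf v$ gives a walk from $P$ to $R$. This prefix maps $\chi(P)$ to $\chi(R)$. If the next edge starts at $S\ne R$, then for some $\chi$ its value is undefined at $\chi(R)$, which is impossible. So $\mathbf v$ gives a walk. It ends at $P'$ because the colourings separate the vertices.
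\end{proof}

The next construction takes the following data:
\begin{itemize}
\item a finite set $\mathcal E$ of non-empty words;
\item a finite set $Z$ of letters which do not occur in these words;
\item for each $z\in Z$, a word $\boldsymbol\ell_z$ which contains $z$ once and otherwise only letters of the words in $\mathcal E$;
\item a finite set $\mathcal M$ of maps $Z\to B_2^1\setminus\{O\}$, called \textit{modes}.
\end{itemize}
For each mode $\mu$ take new letters $m_\mu,\bar m_\mu$. Put
\[\mathcal E^+=\mathcal E\cup\{m_\mu\bar m_\mu:\mu\in\mathcal M\},\qquad
\mathbf k_z=\boldsymbol\ell_z\prod_{\mu(z)=b}m_\mu\prod_{\mu(z)=a}\bar m_\mu .\]
The \textit{switch} is the word $\mathbf S$ with the following fragments, in any order:
\[\mathbf e^2\ \ (\mathbf e\in\mathcal E^+),\qquad
\mathbf e\,m_\mu\mathbf e\ \ (\mathbf e\in\mathcal E^+,\ \mathbf e\ne m_\mu\bar m_\mu),\]
\[\mathbf k_z^2\ \ (z\in Z),\qquad \mathbf k_zm_\mu\mathbf k_z\ \ (\mu(z)=I).\]
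Notice that no fragment involves two different letters of $Z$.

\begin{lemma}\label{L: switch}
(i) Every mode extends to a solution of $\mathbf S$.

(ii) Up to the mirror, every solution $\phi$ of $\mathbf S$ is of one of two kinds.
\begin{itemize}
\item It is \emph{off}: all words in $\mathcal E$ and all words $\boldsymbol\ell_z$ have shift $0$.
\item It is \emph{in a mode} $\mu$: for each $z\in Z$ the elements $\phi(z)$ and $\mu(z)$ have equal shifts, and $\phi(z)=I$ whenever $\mu(z)=I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Extend $\mu$ by $m_\mu\mapsto a$ and $\bar m_\mu\mapsto b$. Then all $\mathbf e\in\mathcal E^+$ and all $\mathbf k_z$ are non-zero idempotents. Those which surround $m_\mu$ in a fragment equal $I$.

(ii) The squares show that all $\mathbf e\in\mathcal E^+$ and all $\mathbf k_z$ have shift $0$. If every $m_\mu$ has shift $0$, then so does every $\bar m_\mu$, and $\phi$ is off.

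Otherwise we may assume that $\phi(m_\mu)=a$ and $\phi(\bar m_\mu)=b$ for some $\mu$. The only idempotent $E$ with $EaE\ne O$ is $I$. So every other word in $\mathcal E^+$ has value $I$, and so do all its letters. Now $\delta(\mathbf k_z)=0$ gives $\delta(z)=\delta(\mu(z))$. The last group of fragments gives $\phi(z)=I$ when $\mu(z)=I$.
\end{proof}

\section{The monoid variety generated by $B_2^1$ has no covers}\label{sec: mon}

In this section substitutions may erase letters.

\begin{lemma}\label{L: deep}
Let $\mathbf u\sim\mathbf v$ and $N\ge1$. Let $\pi$ erase all letters outside $\con(\mathbf u)$. Then there are words $\mathbf U\sim\mathbf V$ with $\pi(\mathbf U)=\mathbf u$ and $\pi(\mathbf V)=\mathbf v$ which have the following property. If $\mathbf W\sim\mathbf U$, and $\mathbf W'$ is obtained from $\mathbf W$ in one step by an identity of $B_2^1$ in at most $N$ letters, then $\pi(\mathbf W')=\pi(\mathbf W)$.
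\end{lemma}

\begin{proof}
Write $\mathbf u=\mathbf u_0\mid\dots\mid\mathbf u_m$ and $\mathbf v=\mathbf v_0\mid\dots\mid\mathbf v_m$, taking all simple letters as separators. Let $X$ be the set of the remaining letters. Each of them occurs at least twice in $\mathbf u$ and at least twice in $\mathbf v$. Pad the string
\[\#\mathbf u_0\#\ \#\mathbf u_1\#\cdots\#\mathbf u_m\#\ \#\mathbf v_0\#\cdots\#\mathbf v_m\#\]
with further signs $\#$ to obtain a string $\lambda_0\cdots\lambda_{n-1}$ with $n>N$. Let $S_k,T_k$ be the positions of the two signs which enclose $\mathbf u_k$. Let $S_k',T_k'$ be those for $\mathbf v_k$.

Let $\Gamma$ be the graph on $\mathbb Z_n$ with the edges $r_i\colon i\to i+1$ and the \textit{chords}
\[p_k\colon S_k\to S_k',\quad \bar p_k\colon S_k'\to S_k,\quad q_k\colon T_k\to T_k',\quad\bar q_k\colon T_k'\to T_k .\]
Let $\Delta$ be the cycle on $\mathbb Z_{n+1}$ with the edges $c_j\colon j\to j+1$. Let $Z$ be the set of edges of both graphs. Put
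\[\mathbf g_i=c_0r_i\,c_1r_{i+1}\cdots c_nr_{i+n}.\]
This word goes once around $\Delta$, and it goes from $i$ to $i+1$ in $\Gamma$ after one full turn. Define
\[\mathbf C_k=\mathbf g_{S_k}\lambda_{S_k+1}\mathbf g_{S_k+1}\cdots\lambda_{T_k-1}\mathbf g_{T_k-1},\]
and define $\mathbf C_k'$ in the same way from $S_k',T_k'$. Finally, let
\[\mathbf U_k=p_k\bar p_k\,\mathbf C_k\,q_k\bar q_k,\qquad \mathbf V_k=p_k\bar p_kp_k\,\mathbf C_k'\,\bar q_kq_k\bar q_k .\]

Call a non-constant colouring of $\Gamma$ \textit{balanced} if, for each $x\in X$, the positions of $x$ coming from $\mathbf u$ carry the same set of colours as those coming from $\mathbf v$.

The balanced colourings form a separating set. Indeed, take an edge $S\to T$ and a vertex $R\ne S$. If $\lambda_S=\#$, use the indicator function of $\{S\}$. If $\lambda_S=x$, use that of $\{S,S'\}$, where $S'\ne R$ is a position of $x$ coming from the other one of the words $\mathbf u,\mathbf v$.

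Let $\mathbf S$ be the switch with $\mathcal E=\varnothing$, $\boldsymbol\ell_z=z$ and the following modes:
\begin{itemize}
\item[(M1)] $\phi_\chi$, for a balanced colouring $\chi$ of $\Gamma$;
\item[(M2)] $\phi_\chi$ for a non-constant colouring $\chi$ of $\Delta$, with all chords sent to $e_{\chi(0)\chi(0)}$;
\item[(M3)] all $c_j\mapsto a$, all $r_i\mapsto b$, and all chords $\mapsto e_{00}$;
\item[(M4)] $c_0\mapsto a$.
\end{itemize}
Put $\mathbf U=\mathbf S\mid\mathbf U_0\mid\dots\mid\mathbf U_m$ and $\mathbf V=\mathbf S\mid\mathbf V_0\mid\dots\mid\mathbf V_m$. Between the $\mathbf U_k$, and between the $\mathbf V_k$, we use the separators of $\mathbf u$.

\begin{claim} $\mathbf U\sim\mathbf V$.\end{claim}

Let $\phi$ be a solution of $\mathbf S$. Suppose that it is in a mode (M1). Then $\phi(\mathbf g_i)=e_{\chi(i)\chi(i+1)}$. So all $\mathbf U_k$ are non-zero exactly when each $x\in X$ fixes the colours of its positions. The same condition is obtained for the $\mathbf V_k$. When it holds, $\mathbf U_k$ and $\mathbf V_k$ both equal $e_{\chi(S_k)\chi(T_k)}$.

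In all other cases the chords are idempotent and all $\mathbf g_i$ have one common value. If this value is $I$, then $\phi(\mathbf U_k)=E_k\phi(\mathbf u_k)E_k'$ and $\phi(\mathbf V_k)=E_k\phi(\mathbf v_k)E_k'$ for some $E_k,E_k'$, and we apply Fact~\ref{F: frag} to $\mathbf u\sim\mathbf v$. If it is not $I$, then $\phi(\mathbf C_k)=\phi(\mathbf C_k')$, because $\con(\mathbf u_k)=\con(\mathbf v_k)$. The claim follows.

\begin{claim} Let $\mathbf W\sim\mathbf U$. Then the fragment $\mathbf w$ of $\mathbf W$ corresponding to $\mathbf U_k$ consists of $\mathbf C_k$ or $\mathbf C_k'$, preceded and followed by chords.\end{claim}

The letters of $X$ do not occur in $\mathbf S$, so we may combine any mode with any values of these letters.

Use (M2) and Fact~\ref{F: walk}, sending $X$ to $e_{\chi(0)\chi(0)}$. We see that the letters $c_j$ in $\mathbf w$ form a closed walk at the vertex $0$ of $\Delta$. Moreover, chords and letters of $X$ occur only at that vertex.

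Next use (M3), sending $X$ to $e_{00}$. It follows that $\mathbf w$ consists of \textit{rounds} $c_0r_*c_1r_*\cdots c_nr_*$, with chords and letters of $X$ outside the rounds. By (M4) with $X$ sent to $b$, exactly one letter of $X$ lies between two consecutive rounds. None lies before the first round or after the last.

By (M1) and Fact~\ref{F: walk}, the edges of $\Gamma$ in $\mathbf w$ form a walk from $S_k$ to $T_k$. In particular, each round is some $\mathbf g_i$. The indicator function of all positions of a letter $x\in X$ is balanced. Combining it with $x\mapsto e_{11}$, we see that $x$ occurs only at vertices $i$ with $\lambda_i=x$.

The only chords in $\mathbf w$ are those with index $k$, and they join positions of $\#$. So the first round starts at $S_k$ or $S_k'$. The rounds then continue up to the next $\#$ and stop there. This proves the claim.

\medskip
Now consider a step from $\mathbf W=\boldsymbol\alpha\Theta(\mathbf s)\boldsymbol\beta$ to $\mathbf W'=\boldsymbol\alpha\Theta(\mathbf t)\boldsymbol\beta$, where $\mathbf s$ has at most $N$ letters. Suppose that $\mathbf W$ contains $\mathbf g_i$. Some $c_j$ is the last letter neither of $\boldsymbol\alpha$ nor of the image of a letter of $\mathbf s$, because $n+1>N+1$. So the subword $c_jr_{i+j}$ of $\mathbf g_i$ lies within $\boldsymbol\alpha$, within $\boldsymbol\beta$, or within the image of a letter. Hence it also occurs in $\mathbf W'$.

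It cannot occur in a fragment corresponding to a fragment of $\mathbf S$, since it involves two letters of $Z$. Among the rounds, it occurs only in $\mathbf g_i$. So $\mathbf W'$ contains $\mathbf g_i$. Therefore $\mathbf W$ and $\mathbf W'$ make the same choice between $\mathbf C_k$ and $\mathbf C_k'$ for each $k$, and $\pi(\mathbf W')=\pi(\mathbf W)$.
\end{proof}

\begin{theorem}\label{T: mon}
Let $\mathbb B$ be the monoid variety generated by $B_2^1$.

(i) If $\mathbb W$ is a monoid variety properly containing $\mathbb B$, then $\mathbb B$ cannot be defined within $\mathbb W$ by finitely many identities.

(ii) $\mathbb B$ has no covers in the lattice of monoid varieties.

(iii) Every cofinite subset of a basis of $\mathbb B$ is a basis. In particular, $B_2^1$ has no irredundant basis of monoid identities.
\end{theorem}

\begin{proof}
Suppose that $\mathbb B$ is defined within $\mathbb W$ by identities in at most $N$ letters. Let $\mathbf u\sim\mathbf v$, and take $\mathbf U,\mathbf V$ from Lemma~\ref{L: deep}. These words are connected by steps by the defining identities and by identities of $\mathbb W$. Apply $\pi$. Steps of the first kind become trivial, and steps of the second kind still hold in $\mathbb W$. So $\mathbb W$ satisfies $\mathbf u\approx\mathbf v$, whence $\mathbb W=\mathbb B$. This proves (i).

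Within a cover, $\mathbb B$ would be defined by one identity. This gives (ii). For (iii), apply (i) to the variety defined by the cofinite subset.
\end{proof}

\section{Identities which occur in every semigroup basis}\label{sec: forced}

For a word $\mathbf f$ put
\begin{align*}
\mathbf P[\mathbf f]&=pq\mid qp\mid qrdq\mid pcd\mid cxc\mid dyd\mid p\,\mathbf f\,r,\\
\mathbf Q[\mathbf f]&=qp\mid pq\mid qrdq\mid pcd\mid cxc\mid dyd\mid p\,\mathbf f\,r .
\end{align*}
We number the fragments from 1 to 7. We always assume that $\mathbf f$ contains $x$ and $y$, and contains neither $p,q,r,c,d$ nor the six separators.

We say that $\mathbf f$ is a \textit{guard} if it is idempotent and no evaluation with $(x,y)\mapsto(a,b)$ gives it the value $e_{11}$.

We say that $\mathbf f$ is \textit{admissible} if each of the assignments $(x,y)\mapsto(a,I)$ and $(x,y)\mapsto(I,a)$ extends to an evaluation with $\mathbf f\mapsto e_{00}$, and also to one with $\mathbf f\mapsto e_{11}$. By the mirror, the same is then true with $b$ in place of $a$.

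Both properties are preserved by $\sim$. The word $(s\,xz\,s'\,yzy\,s'')^2$ is an admissible guard.

\begin{lemma}\label{L: guard}
$\mathbf P[\mathbf f]\sim\mathbf Q[\mathbf f]$ if and only if $\mathbf f$ is a guard.
\end{lemma}

\begin{proof}
By Fact~\ref{F: frag}, the identity fails exactly when $pq$ and $qp$ have different values in some solution. Up to the mirror, this means a solution with $(p,q)\mapsto(a,b)$.

In such a solution, fragment 3 forces $r\mapsto a$ or $d\mapsto a$. In the first case, fragment 7 gives $\mathbf f\mapsto b$. In the second case, fragments 4--6 give $(c,x,y)\mapsto(b,a,b)$, and fragment 7 gives $\mathbf f\mapsto b$ or $\mathbf f\mapsto e_{11}$. So $\mathbf f$ is not a guard.

Conversely, if $\mathbf f$ is not idempotent, take an evaluation with $\mathbf f\mapsto b$ and extend it by $(p,q,r,c,d)\mapsto(a,b,a,I,I)$. If $(x,y,\mathbf f)\mapsto(a,b,e_{11})$ is possible, extend it by $(p,q,r,c,d)\mapsto(a,b,I,b,a)$. In both cases we obtain a solution.
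\end{proof}

In the next two proofs, whenever one of $x,y$ is sent to $a$ or $b$, we use admissibility to evaluate the other letters of $\mathbf f$ so that fragment 7 is non-zero.

\begin{lemma}\label{L: rigid}
If $\mathbf f$ is admissible and $\mathbf v\sim\mathbf P[\mathbf f]$, then $\mathbf v=\mathbf P[\mathbf f']$ or $\mathbf v=\mathbf Q[\mathbf f']$ for some $\mathbf f'\sim\mathbf f$.
\end{lemma}

\begin{proof}
We use Fact~\ref{F: frag}. The following are solutions of $\mathbf P[\mathbf f]$:
\[p\mapsto a;\qquad r\mapsto a;\qquad x\mapsto a;\qquad y\mapsto a;\]
\[(q,r)\mapsto(b,a);\qquad (c,x)\mapsto(b,a);\qquad (d,y)\mapsto(a,b).\]
Their shift vectors on the seven letters $p,q,r,c,d,x,y$ are linearly independent. So each of the fragments 1--6 of $\mathbf v$ is a rearrangement of the corresponding fragment of $\mathbf P[\mathbf f]$.

The last two solutions show that fragments 5 and 6 are unchanged. Fragment 3 is unchanged because of the solutions
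\[(q,r)\mapsto(b,a),\qquad (q,d,y)\mapsto(b,a,b),\qquad (r,d,y)\mapsto(b,a,b).\]
Fragment 4 is unchanged because of $(p,c,x)\mapsto(a,b,a)$ and $(c,d,x)\mapsto(b,e_{00},a)$.

The solutions $p\mapsto a$ and $r\mapsto a$ show that $p$ and $r$ occur once in fragment 7 of $\mathbf v$. Sending $(p,r)$ to $(a,b)$ and all letters of $\mathbf f$ to $e_{11}$ shows that this fragment is $p\mathbf f'r$, with $\con(\mathbf f')=\con(\mathbf f)$.

If the first two fragments of $\mathbf v$ were equal, then $(p,q)\mapsto(a,e_{11})$ or $(p,q)\mapsto(a,e_{00})$ would be a solution of $\mathbf v$ but not of $\mathbf P[\mathbf f]$. Finally, sending $p,q,r,c,d$ to $I$ gives $\mathbf f'\sim\mathbf f$.
\end{proof}

A \textit{splitting} of $\mathbf P[\mathbf f]$ is a word obtained from it in one of two ways. Either some but not all occurrences of one of the letters $p,q,r,c,d$ are replaced by one new letter, or the occurrence of $x$ or of $y$ outside $\mathbf f$ is replaced by a new letter.

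\begin{lemma}\label{L: split}
If $\mathbf f$ is admissible, then every splitting of $\mathbf P[\mathbf f]$ has a solution in which the two letters of fragment 1 do not commute.
\end{lemma}

\begin{proof}
For a splitting of the first type, we may interchange the old and the new letter. So we assume that the first occurrence keeps its name. Then one of the rows below applies, and it gives the required solution.
\[\begin{array}{l|ccccccc|c}
\text{a renamed occurrence}&p&q&r&c&d&x&y&\text{new letter}\\\hline
p\text{ or }r\text{ in fragment 7}&a&b&a&I&I&I&I&I\\
p\text{ or }d\text{ in fragment 4}&a&b&I&I&a&I&b&I\\
q\text{ in fragment 3}&a&b&I&I&I&I&I&I\\
c\text{ in fragment 5}&a&b&I&b&a&I&b&I\\
x\text{ in fragment 5}&a&b&I&b&a&I&b&a\\
d\text{ in fragment 6}&a&b&I&b&a&a&I&I\\
y\text{ in fragment 6}&a&b&I&b&a&a&I&b\\
p\text{ or }q\text{ in fragment 2}&a&e_{11}&I&I&I&I&I&I
\end{array}\]
\end{proof}

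\begin{lemma}\label{L: shape}
Let $\mathbf f$ be admissible and $\mathbf s\sim\mathbf t$. Suppose that $\mathbf P[\mathbf f]=\boldsymbol\alpha\Theta(\mathbf s)\boldsymbol\beta$ and $\mathbf Q[\mathbf f']=\boldsymbol\alpha\Theta(\mathbf t)\boldsymbol\beta$. Then, after renaming letters, $\mathbf s=\mathbf P[\mathbf g]$ and $\mathbf t=\mathbf Q[\mathbf g']$, where $\mathbf g\sim\mathbf g'$ is an admissible guard. Moreover, $\Theta(\mathbf g)=\mathbf f$, and $\Theta$ fixes $x$ and $y$.
\end{lemma}

\begin{proof}
The word $\boldsymbol\alpha$ is empty, since the two words begin with different letters. If $\boldsymbol\beta$ is non-empty, append a new letter to $\mathbf s$ and $\mathbf t$, and send it to $\boldsymbol\beta$. Now each position of $\mathbf P[\mathbf f]$ has a \textit{source}, which consists of a letter $z$ of $\mathbf s$ and a position in $\Theta(z)$.

Suppose that we rename the letter at one source and obtain a substitution $\Theta'$ for which $\Theta'(\mathbf s)$ is a splitting. Then $\Theta'(\mathbf s)\sim\Theta'(\mathbf t)$. By Fact~\ref{F: frag}, the first fragments of these words consist of the same two letters, and they appear in opposite orders. This contradicts Lemma~\ref{L: split}. So no such renaming is possible.

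It follows that, for each of $p,q,r,c,d$, all occurrences have the same source. For none of these five letters do all occurrences have the same left neighbour, or all the same right neighbour. Hence each of them is the entire image of one letter of $\mathbf s$. We give that letter the same name. In particular, $\boldsymbol\beta$ is empty.

Each separator, and each of the displayed occurrences of $x$ and $y$, stands between two of these five letters. So it too is the image of a single letter. Thus $\mathbf s=\mathbf P[\mathbf g]$ with $\Theta(\mathbf g)=\mathbf f$, $\Theta(x)=x$ and $\Theta(y)=y$. Here $x,y\in\con(\mathbf g)$, since otherwise a renaming would produce a splitting of the second type.

Composing evaluations with $\Theta$ shows that $\mathbf g$ is admissible. By Lemma~\ref{L: rigid}, $\mathbf t=\mathbf Q[\mathbf g']$ with $\mathbf g'\sim\mathbf g$. By Lemma~\ref{L: guard}, $\mathbf g$ is a guard.
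\end{proof}

Now let $\mathbf f$ be an admissible guard and let $M\ge2$ be even. Put $x_0=x$, and take new letters $x_1,\dots,x_M,s_0,\dots,s_M$. Let $\mathbf f^*$ be $\mathbf f$ with $x$ renamed $x_M$. Define
\[\mathbf d_j=x_jx_{j+1}x_j,\qquad \mathbf G=s_0\mathbf d_0s_1\mathbf d_1\cdots s_{M-1}\mathbf d_{M-1}s_M,\qquad \mathbf f_M=\mathbf f^*\mathbf G^2 .\]

\begin{lemma}\label{L: stretch}
The word $\mathbf f_M$ is an admissible guard. If $\mathbf g$ is a guard, $\Theta$ fixes $x$ and $y$, and $\Theta(\mathbf g)\sim\mathbf f_M$, then $\mathbf g$ involves at least $M-1$ letters.
\end{lemma}

\begin{proof}
The word $\mathbf f_M$ is a product of two idempotent words, so it is idempotent. If $x_0\mapsto a$ and $\mathbf G$ is non-zero, then $x_M\mapsto a$. Hence $\mathbf f_M$ is a guard.

Suppose that, under some evaluation, $\mathbf f^*$ fixes a point $i$ and all $\mathbf d_j$ are non-zero. Choose an arrow of each $\mathbf d_j$. We can then \textit{complete} the evaluation by rank-one values of the $s_j$, so that $\mathbf G\mapsto e_{ii}$ and the path uses the chosen arrows.

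For $0\le k\le M$, let $\phi_k$ send $x_j$ to $I$ for $j<k$, to $a$ for even $j\ge k$, and to $b$ for odd $j\ge k$. Extend it so that $y\mapsto I$ and $\mathbf f^*\mapsto e_{ii}$, where $i$ can be prescribed. Completing $\phi_0$, and completing an evaluation with all $x_j\mapsto I$ and $y\mapsto a$, we see that $\mathbf f_M$ is admissible.

\begin{claim} Every word $\mathbf h\sim\mathbf f_M$ is a product of copies of $\mathbf G$ and letters of $\mathbf f^*$.\end{claim}

By Fact~\ref{F: walk}, the letters $s_j$ in $\mathbf h$ form a power of $s_0\cdots s_M$. Take a completed evaluation. The value of any part $\mathbf d$ of $\mathbf h$ between consecutive letters $s_j,s_{j+1}$ contains the chosen arrow of $\mathbf d_j$. The parts outside the stretches from $s_0$ to $s_M$ fix $i$.

Complete the evaluations which send a single letter to $e_{00}$. They show that $\con(\mathbf d)\subseteq\{x_j,x_{j+1}\}$, and that the outside parts involve only letters of $\mathbf f^*$. Then $\phi_{j+1}$ shows that $x_{j+1}$ is simple in $\mathbf d$, and $\phi_j$ shows that $\mathbf d=\mathbf d_j$. The claim is proved.

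\medskip
Suppose that $\mathbf g$ has fewer than $M-1$ letters, and put $\mathbf h=\Theta(\mathbf g)$. Some $x_k$ with $0<k<M$ is not the image of a letter of $\mathbf g$. In $\mathbf h$, an occurrence of $x_k$ in $\mathbf d_{k-1}$ has two neighbours $x_{k-1}$, and any other occurrence has none.

In the image of each letter, rename every $x_k$ adjacent to an $x_{k-1}$ as $x_k'$. This gives a substitution $\Theta'$. The word $\Theta'(\mathbf g)$ is $\mathbf h$ with each $\mathbf G$ replaced by the word $\mathbf G'$ in which $\mathbf d_{k-1}$ has become $x_{k-1}x_k'x_{k-1}$.

Take an evaluation $\phi$ with all $x_j\mapsto I$, $y\mapsto b$ and $\mathbf f^*,\mathbf G\mapsto e_{11}$. Then $\phi(\mathbf h)=e_{11}$. Modify $\phi$ by sending $x_0,\dots,x_{k-1},x_k'$ alternately to $a$ and $b$, and by choosing the $s_j$ so that $\mathbf G'\mapsto e_{11}$. The letters of $\mathbf f^*$ keep their values. So $\Theta'(\mathbf g)\mapsto e_{11}$ while $(x,y)\mapsto(a,b)$. This is impossible for a guard.
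\end{proof}

\begin{prop}\label{P: forced}
Let $\mathbf f$ be an admissible guard and let $M\ge2$ be even. Every derivation of $\mathbf P[\mathbf f_M]\approx\mathbf Q[\mathbf f_M]$ from identities of $B_2^1$ contains a step from $\mathbf P[\mathbf h]$ to $\mathbf Q[\mathbf h']$, where $\mathbf h\sim\mathbf h'\sim\mathbf f_M$. Up to renaming, the identity used in this step has the form
\begin{equation}\label{shape}
\mathbf P[\mathbf g]\approx\mathbf Q[\mathbf g'],\qquad \mathbf g\sim\mathbf g'\text{ an admissible guard},
\end{equation}
and it involves at least $M-1$ letters.

Consequently, every basis of semigroup identities of $B_2^1$ contains infinitely many identities of the form \eqref{shape}.
\end{prop}

\begin{proof}
The identity holds by Lemmas~\ref{L: guard} and~\ref{L: stretch}. The step exists by Lemma~\ref{L: rigid}. It remains to apply Lemmas~\ref{L: shape} and~\ref{L: stretch}.
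\end{proof}

\section{The semigroup $B_2^1$ has no irredundant basis}\label{sec: red}

Let $\Sigma$ be a basis of semigroup identities of $B_2^1$. The relatively free semigroup of rank 15 in the variety of $B_2^1$ is finite. Hence some finite set $\Sigma_0\subseteq\Sigma$ implies all identities of $B_2^1$ in at most 15 letters. Throughout this section we fix an identity
\[\sigma\colon\ \mathbf P[\mathbf f]\approx\mathbf Q[\mathbf f']\]
of the form \eqref{shape} in $\Sigma\setminus\Sigma_0$. We write $\mathbf u\equiv\mathbf v$ if $\mathbf u\approx\mathbf v$ follows from $\Sigma\setminus\{\sigma\}$. Our goal is to show that $\mathbf P[\mathbf f]\equiv\mathbf Q[\mathbf f']$.

We have $x^2\equiv x^3$ and $x^2y^2\equiv y^2x^2$. Write $\mathbf u\le\mathbf v$ if $\mathbf u\equiv\boldsymbol\alpha\mathbf v\boldsymbol\beta$ for some possibly empty words $\boldsymbol\alpha,\boldsymbol\beta$. Write $\mathbf u\mathrel{\mathcal J}\mathbf v$ if $\mathbf u\le\mathbf v\le\mathbf u$. The law $x^2\equiv x^3$ gives
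\begin{equation}\label{stab}
\mathbf u\equiv\boldsymbol\alpha\mathbf u\boldsymbol\beta\ \Rightarrow\ \boldsymbol\alpha\mathbf u\equiv\mathbf u\equiv\mathbf u\boldsymbol\beta,
\qquad\qquad \mathbf u\le\mathbf u^2\ \Rightarrow\ \mathbf u\equiv\mathbf u^2 .
\end{equation}
The first implication follows by iteration. For the second, $\mathbf u\equiv\boldsymbol\alpha\mathbf u(\mathbf u\boldsymbol\beta)$ yields $\mathbf u\equiv\mathbf u^2\boldsymbol\beta\equiv\mathbf u^3\boldsymbol\beta\equiv\mathbf u^2$.

Notice that a step by $\sigma$ can be applied only to a word which contains one of the idempotent subwords $\Theta(\mathbf f)$, $\Theta(\mathbf f')$.

\begin{lemma}\label{L: squares}
If $\mathbf u^2\sim\mathbf v^2$, then $\mathbf u^2\equiv\mathbf v^2$.
\end{lemma}

\begin{proof}
By symmetry and since squares commute, it suffices to prove $\mathbf u^2\equiv\mathbf u^2\mathbf v^2$. Write $\mathbf u=x_1\cdots x_L$ and $\mathbf v^4=h_1\cdots h_K$ as products of letters, not necessarily distinct. These two words involve the same letters.

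Take new letters $p_i,q_i$ for $0\le i\le L$, and let $\mathcal E$ consist of the words
\[p_0,\qquad p_L,\qquad p_iq_i\ \ (0\le i\le L),\qquad p_{i-1}x_iq_i\ \ (1\le i\le L).\]
Let $Z$ consist of new letters $y_1,\dots,y_K$ and of new \textit{connectors} $p_{ij},q_{ij}$, one pair for each $(i,j)$ with $x_i=h_j$. Put
\[\boldsymbol\ell_{p_{ij}}=p_{ij}q_{i-1},\qquad\boldsymbol\ell_{q_{ij}}=p_iq_{ij},\qquad\boldsymbol\ell_{y_j}=p_{i-1}y_jq_i,\]
where in the last word $i$ is any index with $x_i=h_j$. Let
\[\mathbf w=\prod_{x_i=h_j}p_{ij}y_jq_{ij},\qquad\mathbf y=y_1\cdots y_K .\]
The modes are all maps $\mu\colon Z\to B_2^1\setminus\{O\}$ such that every $\mu(y_j)$ lies in $\{I,a,b\}$ and $\mu(\mathbf w)=\mu(\mathbf{wy})\ne O$. Let $\mathbf S$ be the resulting switch.

\begin{claim} $\mathbf S\mid\mathbf w\ \sim\ \mathbf S\mid\mathbf{wy}$.\end{claim}

Let $\phi$ be a solution of $\mathbf S$, and let $c$ be a point in the range of $\phi(\mathbf w)$. It suffices to show that $\phi(\mathbf y)$ fixes $c$.

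Suppose that $\phi$ is in a mode $\mu$. Then $\phi$ and $\mu$ agree on the $y_j$. If these are all $I$, we are done. Otherwise some letter of $\mathbf w$ has non-zero shift, so the shifts determine the end point of $\mathbf w$. Thus $c$ is also the end point of $\mu(\mathbf w)$, which $\mu(\mathbf y)$ fixes.

Suppose that $\phi$ is off. Then each factor $p_{ij}y_jq_{ij}$ has shift $0$, and so it fixes $c$. Put $c_i=c+\delta(p_i)$, so that $c_0=c_L=c$. Whenever $h_j=x_i$, the element $\phi(y_j)$ maps $c_{i-1}$ to $c_i$.

For $x\in\con(\mathbf u)$, let $\psi(x)\in B_2^1$ be the intersection of the maps $\phi(y_j)$ with $h_j=x$. Then $\psi(\mathbf u)$ fixes $c$. Hence so does $\psi(\mathbf v^4)$, which is contained in $\phi(\mathbf y)$. The claim is proved.

\begin{claim} The last fragment $\mathbf w'$ of any word equivalent under $\sim$ to $\mathbf S\mid\mathbf w$ lies in $\mathbf w\mathbf y^*$.\end{claim}

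We have $\mu(\mathbf w')=\mu(\mathbf w)$ for all modes $\mu$. The modes with all $y_j\mapsto I$ show that the connectors are simple in $\mathbf w'$ and keep their order. They divide $\mathbf w$ and $\mathbf w'$ into corresponding gaps.

Regard $\mathbf y$ as a cycle with base vertex $0$, and evaluate its letters by $\phi_\chi$. Choose an arrow in each gap of $\mathbf w$, taking $\chi(0)\mapsto\chi(0)$ in the final empty gap. Joining these arrows by rank-one connectors gives a mode. So each gap of $\mathbf w'$ contains the chosen arrow.

It follows that a non-final empty gap has value $I$ for every $\chi$, and hence stays empty. A gap $y_j$ has value $I$ whenever $\phi_\chi(y_j)=I$. Since $K\ge3$, it becomes a power of $y_j$, and a colouring with $y_j\mapsto a$ shows that it is $y_j$. The final gap is a power of $\mathbf y$ by Fact~\ref{F: walk}. The claim is proved.

\medskip
Let $\pi$ fix the letters of $\mathbf u$, and put
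\[\pi(p_i)=\mathbf ux_1\cdots x_i,\qquad\pi(q_i)=x_{i+1}\cdots x_L\mathbf u,\]
\[\pi(p_{ij})=\pi(p_{i-1}),\qquad\pi(q_{ij})=\pi(q_i),\qquad\pi(y_j)=h_j .\]
Send the letters $m_\mu,\bar m_\mu$ and all separators to $\mathbf u$. Then $\pi(\mathbf S\mid\mathbf w)$ is a power of $\mathbf u$. The letters of any one fragment of $\mathbf S$ have at most four different images under $\pi$.

Consider a derivation of the first claim from $\Sigma$, up to and including the first step which changes the last fragment. Every non-empty subword of $\mathbf w$ has a simple letter. So, in a step by $\sigma$, the subword $\Theta(\mathbf f)$ or $\Theta(\mathbf f')$ lies in one of the other fragments. Its letters therefore have at most four images under $\pi$.

The identity $\sigma$ has eleven letters outside $\con(\mathbf f)=\con(\mathbf f')$. Hence $\pi\Theta(\sigma)$ is an instance of an identity of $B_2^1$ in at most 15 letters, and it follows from $\Sigma_0$.

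Thus all these steps preserve the $\equiv$-class of the image under $\pi$. The last word ends in $\mathbf y$. So $\mathbf u^2\equiv\boldsymbol\gamma\mathbf v^4$ for some word $\boldsymbol\gamma$, whence $\mathbf u^2\mathbf v^2\equiv\mathbf u^2$.
\end{proof}

\begin{lemma}\label{L: explicit}
$\mathbf P[\mathbf f^2]\equiv\mathbf Q[\mathbf f'^{\,2}]$.
\end{lemma}

\begin{proof}
Take an even $M$ such that $\sigma$ has fewer than $M-1$ letters. By Proposition~\ref{P: forced}, $\mathbf P[\mathbf h]\equiv\mathbf Q[\mathbf h']$ for some $\mathbf h\sim\mathbf h'\sim\mathbf f_M$.

Write $\mathbf f=\boldsymbol\alpha x\boldsymbol\beta$. Let $\pi$ send $x_j$ to $x$ for even $j$, and to $\boldsymbol\beta\mathbf f\boldsymbol\alpha$ for odd $j$. Each $\pi(\mathbf d_j)$ is a subword of a power of $\mathbf f$. So we can choose the words $\pi(s_j)$ such that $\pi(\mathbf G)$ is a power of $\mathbf f$ and $\pi(s_0)$ contains $\mathbf f^2$. Let $\pi$ fix all other letters.

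Then $\pi(\mathbf h)\sim\mathbf f$, so $\pi(\mathbf h)^2\equiv\mathbf f^2$ by Lemma~\ref{L: squares}. Also $\pi(\mathbf h)\le\mathbf f^2$. By \eqref{stab}, $\pi(\mathbf h)\equiv\mathbf f^2$. In the same way, $\pi(\mathbf h')\equiv\mathbf f^2\equiv\mathbf f'^{\,2}$. Now apply $\pi$ to $\mathbf P[\mathbf h]\equiv\mathbf Q[\mathbf h']$.
\end{proof}

It remains to show that $\mathbf h\equiv\mathbf h^2$ for every idempotent word $\mathbf h$. For this we first need local finiteness.

\begin{lemma}\label{L: finite}
For each finite alphabet $X$, the semigroup $F=X^+/{\equiv}$ is finite.
\end{lemma}

\begin{proof}
By Lemma~\ref{L: squares}, $F$ has finitely many idempotents. Since $F$ satisfies $x^2\approx x^3$, we have $\mathcal J=\mathcal D$ in $F$, and $\mathcal H$ is trivial. So only finitely many elements of $F$ are $\mathcal J$-related to idempotents.

Suppose that $F$ is infinite. By K\"onig's lemma, there is an infinite word each of whose subwords is a shortest word in its $\equiv$-class. Passing to a minimal subshift, we obtain such a word $\omega$ in which every subword occurs infinitely often.

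Call a word \textit{even} if each letter occurs in it an even number of times. For each subword $\mathbf u$ of $\omega$ there is a subword $\mathbf{uvu}$ with $\mathbf v$ non-empty and $\mathbf{uv}$ even. To find it, take two distant occurrences of $\mathbf u$ which are preceded by prefixes with the same parities.

Let $\mathbf u_0$ be a prefix of $\omega$. Applying this remark three times, we obtain non-empty even words $\mathbf u_1,\mathbf u_2,\mathbf u_3$ such that $\mathbf u_1$ contains $\mathbf u_0$, and both $\mathbf u_1\mathbf u_2\mathbf u_1$ and $\mathbf u_2\mathbf u_3\mathbf u_2$ are subwords of $\omega$.

Partition the positions of $\mathbf u_3$ into pairs $i<i'$ which carry equal letters. Define words $\mathbf h_1,\mathbf h_2,\mathbf h_3$ of the same length as $\mathbf u_3$ as follows. For each pair and each $j$ modulo 3, put one new letter at position $i$ of $\mathbf h_j$ and at position $i'$ of $\mathbf h_{j+1}$. No letter repeats within any $\mathbf h_j$, and $\mathbf h_1\mathbf h_2\mathbf h_3$ is even. Put
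\[\mathbf p=zz_1z\mid zz_2z\mid zz_3z\mid z_1\mathbf h_1z_1\mid z_2\mathbf h_2z_2\mid z_3\mathbf h_3z_3 .\]
By recurrence, some subword of $\omega$ has the form $\pi(\mathbf p)$, with $\pi(z)=\mathbf u_1$, $\pi(z_j)=\mathbf u_2$ and $\pi(\mathbf h_j)=\mathbf u_3$.

In a solution of $\mathbf p$ with $\delta(z)\ne0$, all three shifts $\delta(\mathbf h_j)$ would be odd. This is impossible, because their sum is even. So $\mathbf p$ is equivalent under $\sim$ to the word obtained by doubling its first letter.

On the other hand, let $\mathbf p'\sim\mathbf p$. For distinct letters $x,x'$ of $\mathbf h_j$, the evaluations
\[x\mapsto a,\qquad(x,x')\mapsto(a,b),\qquad(z_j,x)\mapsto(a,b)\]
are solutions. They show that $\mathbf p'$ has the same last three fragments as $\mathbf p$, and that its $j$th fragment is $z^kz_jz^l$ for $j\le3$. If $l=0$, then $(z_j,x,z)\mapsto(a,b,e_{00})$ is a solution of $\mathbf p'$ but not of $\mathbf p$. The case $k=0$ is excluded in the same way, using $e_{11}$. Thus either $\mathbf p'=\mathbf p$ or $\mathbf p'$ contains $z^2$.

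The word $\mathbf p$ has no idempotent subwords, so $\sigma$ does not apply to it. Hence another member of $\Sigma$ changes $\mathbf p$. This gives $\pi(\mathbf p)\le\mathbf u_1^2\le\mathbf u_0$.

One idempotent $E$ of $F$ arises as $\mathbf u_1^2$ for infinitely many prefixes $\mathbf u_0$. So every prefix of $\omega$ is $\ge E$, and all sufficiently long prefixes are $\le E$. These prefixes represent distinct elements of $F$, all $\mathcal J$-related to $E$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L: idem}
If $\mathbf h$ is an idempotent word, then $\mathbf h\equiv\mathbf h^2$.
\end{lemma}

\begin{proof}
Call an idempotent word $\mathbf h$ \textit{bad} if $\mathbf h\not\equiv\mathbf h^2$. To obtain a contradiction, assume that bad words exist. Let $X$ be an alphabet of the least size which supports one. We work in the finite semigroup $F=X^+/{\equiv}$.

Choose a bad word $\mathbf g_0$ whose square is $\le$-maximal among the squares of bad words. Then choose a $\le$-maximal bad word $\mathbf g\ge\mathbf g_0$. It has three properties:
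\begin{itemize}
\item[(a)] if $\mathbf h$ is bad and $\mathbf h\ge\mathbf g$, then $\mathbf h\mathrel{\mathcal J}\mathbf g$;
\item[(b)] no bad word $\mathbf h$ satisfies $\mathbf h^2\ge\mathbf g$;
\item[(c)] no idempotent of $F$ is $\mathcal J$-related to $\mathbf g$.
\end{itemize}
Property (a) is the choice of $\mathbf g$. If (b) failed, then $\mathbf h^2\ge\mathbf g_0\ge\mathbf g_0^2$, so maximality would give $\mathbf g_0\mathrel{\mathcal J}\mathbf g_0^2$. This contradicts \eqref{stab}. If an idempotent $E\equiv\boldsymbol\gamma\mathbf g\boldsymbol\gamma'$ were $\mathcal J$-related to $\mathbf g$, then $E\equiv(\boldsymbol\gamma\mathbf g^2\boldsymbol\gamma')^2$ by Lemma~\ref{L: squares}. So $\mathbf g^2\ge\mathbf g$, contrary to (b).

\begin{claim}[descent]
Let $\pi$ be a substitution into $X^+$. Let $\mathbf u\sim\mathbf v$, $\pi(\mathbf u)\not\equiv\pi(\mathbf v)$ and $\pi(\mathbf u)\ge\mathbf g$. Then there is a word $\boldsymbol\alpha\mathbf h\boldsymbol\beta\sim\mathbf u$ such that $\pi(\boldsymbol\alpha\mathbf h\boldsymbol\beta)\equiv\pi(\mathbf u)$, the word $\mathbf h$ is idempotent, and $\pi(\mathbf h)$ is bad. Moreover, $\boldsymbol\beta$ is non-empty and its first letter occurs in $\boldsymbol\alpha$.
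\end{claim}

Derive $\mathbf u\approx\mathbf v$ from $\Sigma$, and take the first step which changes the $\equiv$-class of the image. It is a step by $\sigma$. Let $\mathbf h$ be that one of $\Theta(\mathbf f),\Theta(\mathbf f')$ which is being replaced, and let $\mathbf h'$ be the other.

By Lemma~\ref{L: explicit}, at least one of $\pi(\mathbf h),\pi(\mathbf h')$ is bad. If $\pi(\mathbf h)$ were not, then $\pi(\mathbf h')^2\equiv\pi(\mathbf h)\ge\mathbf g$ by Lemma~\ref{L: squares}, contrary to (b). Finally, $\mathbf h$ is followed by $\Theta(r)$, which also occurs to its left. The claim is proved.

\medskip
\textit{The letters which can precede a bad word.} Apply descent to $\mathbf g\sim\mathbf g^2$, with $\pi$ the identity on $X$. We obtain $\mathbf g\equiv\boldsymbol\alpha_0\mathbf w\rho\boldsymbol\beta_0$, where $\mathbf w$ is bad and the letter $\rho$ occurs in $\boldsymbol\alpha_0$. By (a), $\mathbf w\mathrel{\mathcal J}\mathbf w\rho\mathrel{\mathcal J}\mathbf g$.

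Suppose that $\boldsymbol\alpha\mathbf h\ge\mathbf g$ with $\mathbf h$ bad. Then $\mathbf w\le\boldsymbol\alpha\mathbf h\le\mathbf h\le\mathbf w$. By \eqref{stab}, $\boldsymbol\gamma\boldsymbol\alpha\boldsymbol\gamma'\mathbf w\equiv\mathbf w$ for some words $\boldsymbol\gamma,\boldsymbol\gamma'$.

The words $\mathbf e$ with $\mathbf{ew}\equiv\mathbf w$ are closed under multiplication. Fix one with the largest set of letters $Y=\con(\mathbf e)$. Then
\begin{equation}\label{left}
\boldsymbol\alpha\mathbf h\ge\mathbf g\ \text{ and }\ \mathbf h\text{ bad}\quad\Longrightarrow\quad\con(\boldsymbol\alpha)\subseteq Y .
\end{equation}
In particular, $\rho\in Y$. Replacing $\mathbf w$ by $\mathbf e^2\mathbf w$, we may write
\[\mathbf w=\eta_1\mathbf w_1\eta_2\mathbf w_2\cdots\eta_n\mathbf w_n,\qquad n\ge2,\quad\eta_j\in Y,\quad\mathbf w_j\in(X\setminus Y)^* .\]
Take new letters $y_1,\dots,y_n$. Let $\pi$ fix $X$ and send $y_j$ to $\eta_j$. We define a word $\mathbf c=y_1\mathbf c_1\cdots y_n\mathbf c_n$ according to two cases.

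\textbf{Case 1:} in some solution of $\mathbf w_1\mid\dots\mid\mathbf w_n$, some $\mathbf w_i$ has non-zero shift. Put $\mathbf c_j=\mathbf w_j$ for all $j$.

\textbf{Case 2:} there is no such solution. If $\mathbf w_j$ is empty, let $\mathbf c_j$ be empty. Otherwise put $\mathbf c_j=z_j^2$, where $z_j$ is a new letter and $\pi(z_j)=\mathbf w_j^2$.

In both cases $\pi(\mathbf c)\equiv\mathbf w$. This is clear in Case 1. In Case 2, Fact~\ref{F: frag} gives
\[y_1\mathbf w_1\cdots y_n\mathbf w_n\sim y_1\mathbf w_1^4\cdots y_n\mathbf w_n^4.\]
If the images of these words were not $\equiv$-related, descent would produce a bad word over $X\setminus Y$. This is contrary to the choice of $X$.

\medskip
\textit{An identity which doubles $\mathbf c$.} Let $Z=\{x_1,x_2,x_3,y_1,\dots,y_n\}$, where the $x_i$ are new letters, and let $\mathcal E=\{\mathbf e\}$. Put $\boldsymbol\ell_{x_1}=x_1$ and $\boldsymbol\ell_{x_2}=x_2$. Obtain $\boldsymbol\ell_{x_3}$ from $\mathbf e$ by replacing one occurrence of $\rho$ by $x_3$. Obtain $\boldsymbol\ell_{y_j}$ from $\mathbf e$ by replacing one occurrence of $\eta_j$ by $y_j$.

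The modes are all maps $Z\to B_2^1\setminus\{O\}$ which send $(x_1,x_2,x_3)$ to one of
\[(a,I,b),\qquad(I,a,b),\qquad(b,a,b).\]
Let $\mathbf S$ be the switch. Then
\begin{equation}\label{pump}
\mathbf S\mid x_1x_2\,\mathbf c\,x_3\ \sim\ \mathbf S\mid x_1x_2\,\mathbf c^2x_3 .
\end{equation}
Indeed, in any mode the two last fragments are non-zero exactly when $\mathbf c$ fixes the point $1$, and then they are equal.

If a solution $\phi$ of $\mathbf S$ is off, then $\delta(y_j)=\delta(\eta_j)$ for all $j$. Let $\psi$ send each $\eta\in Y$ to the element of $\{I,a,b\}$ with shift $\delta(\eta)$. On $X\setminus Y$, let $\psi$ agree with $\phi$ in Case 1, and let it equal $I$ in Case 2. Then $\phi(\mathbf c)\subseteq\psi(\mathbf w)$. Since $\psi(\mathbf w)$ is idempotent, so is $\phi(\mathbf c)$. This proves \eqref{pump}.

Now consider the last fragment of any word equivalent to \eqref{pump} under $\sim$. Let $x_i$ occur in it $k_i$ times. The three displayed triples give $k_1=k_3$, $k_2=k_3$ and $k_1-k_2+k_3=1$. So each $x_i$ is simple in this fragment, and the same triples show that they appear in the order $x_1,x_2,x_3$.

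The triple $(I,a,b)$, with all letters of $\mathbf c$ sent to $e_{11}$, shows that the fragment has the form $x_1x_2\mathbf c'x_3$. The modes place no restriction on the letters of $\mathbf c$. So $\mathbf c'$ fixes the point $1$ whenever $\mathbf c$ does. By Fact~\ref{F: walk} and the mirror, the letters $y_j$ in $\mathbf c'$ form a positive power of $\mathbf y=y_1\cdots y_n$.

\medskip
\textit{The contradiction.} Extend $\pi$ by sending $x_3$ to $\rho$, and sending $x_1$, $x_2$, the letters $m_\mu,\bar m_\mu$ and all separators to $\mathbf e$. The images of the two sides of \eqref{pump} are $\equiv$-related to $\mathbf w\rho$ and $\mathbf w^2\rho$, respectively. These two words are not $\equiv$-related, by (b).

Apply descent to \eqref{pump}, obtaining an idempotent subword $\mathbf h$. Apply it next to $\mathbf h\sim\mathbf h^2$, and replace $\mathbf h$ by the resulting word. Repeat this $3n$ times. We obtain a word $\mathbf W$ equivalent to \eqref{pump} under $\sim$, with $\pi(\mathbf W)\equiv\mathbf w\rho$. It contains an idempotent subword $\boldsymbol\alpha\mathbf h\boldsymbol\beta$ in which $\boldsymbol\alpha$ has length at least $3n$ and $\pi(\mathbf h)$ is bad. Having no simple letters, this subword lies either in one of the fragments before the last, or in $\mathbf c'$.

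Suppose that it lies in an earlier fragment. Then $\con(\pi(\mathbf h))\subseteq Y$, so $Y=X$ and $\mathbf c'$ is a power of $\mathbf y$. Hence $\pi(\mathbf h)\boldsymbol\gamma\mathbf w\ge\mathbf w$ for some word $\boldsymbol\gamma$. By \eqref{stab}, $\mathbf w\equiv E\mathbf w$ for some $E=(\boldsymbol\gamma'\pi(\mathbf h)\boldsymbol\gamma)^2$. Thus $\mathbf w\le E\le\pi(\mathbf h)$, which contradicts (a) and (c).

So the subword lies in $\mathbf c'$. By \eqref{left}, $\boldsymbol\alpha$ consists only of letters $y_j$. Therefore it contains $\mathbf y^2$.

In Case 1, take the given solution and choose an arrow $\alpha_j\mapsto\beta_j$ of each $\mathbf w_j$. By the mirror, we may assume that $\beta_n=1$. Put $\beta_0=1$, and send $y_j$ to $e_{\beta_{j-1}\alpha_j}$. Then $\mathbf c$ fixes $1$, so $\mathbf c'$ is non-zero. But $\alpha_i\ne\beta_i$, so $y_iy_{i+1}\mapsto O$, with indices taken modulo $n$. Hence $\mathbf y^2\mapsto O$, a contradiction.

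In Case 2, consider the subword of $\mathbf c'$ which starts with this $\mathbf y^2$ and ends with $\mathbf h$. Its image has the form
\[\mathbf d=K_0E_0\,\eta_1E_1\,\eta_2E_2\cdots\eta_lE_l .\]
Here the indices of $\eta$ are taken modulo $n$, each $E_j$ is a possibly empty product of squares, and $K_j=(\eta_{j+1}\cdots\eta_{j+n})^2$.

We have $K_{j-1}\eta_j=\eta_jK_j$, and $K_j$ commutes with $E_j$ in $F$. So $\mathbf d$ is a product of idempotents of $F$ and of the regular elements $K_{j-1}\eta_j$. Since the idempotents of $F$ commute, a product of regular elements is regular. Hence $\mathbf d$ is $\mathcal J$-related to an idempotent. But $\mathbf g\le\mathbf d\le\pi(\mathbf h)$, which again contradicts (a) and (c).
\end{proof}

\begin{theorem}\label{T: main}
Every basis of semigroup identities of $B_2^1$ contains infinitely many identities each of which follows from the other members of the basis. In particular, $B_2^1$ has no irredundant basis of semigroup identities.
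\end{theorem}

\begin{proof}
By Proposition~\ref{P: forced}, there are infinitely many choices of $\sigma$ in $\Sigma\setminus\Sigma_0$. For each of them, Lemmas~\ref{L: idem} and~\ref{L: explicit} give
\[\mathbf P[\mathbf f]\equiv\mathbf P[\mathbf f^2]\equiv\mathbf Q[\mathbf f'^{\,2}]\equiv\mathbf Q[\mathbf f'] .\]
Thus $\sigma$ follows from $\Sigma\setminus\{\sigma\}$.
\end{proof}

Our proofs use the additivity of the shift throughout. We do not know whether Theorems~\ref{T: mon} and~\ref{T: main} hold for other inherently non-finitely based finite monoids, such as $A_2^1$.

\end{document}
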